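\documentclass{amsart}
\usepackage{amssymb}
\title{Moduli and Areas of Null-Torsion Curves in Nearly K\"ahler $\mathbf{CP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\subjclass[2020]{Primary 53C38; Secondary 53C42, 14H51}
\keywords{Nearly K\"ahler, pseudoholomorphic curves, contact curves}

\begin{abstract}
We study null-torsion pseudoholomorphic curves in the nearly K\"ahler $\mathbf{CP}^3$ with a prescribed compact domain. On every Riemann surface of genus $g\geq1$, the nonhorizontal ones of degree $d\geq 49g$ form an irreducible variety of dimension $2d-4g+4$. This proves a conjecture of Chi and Mo. On a general surface of genus $g\geq3$, the least area of a null-torsion embedding is $10g+10$ times that of a twistor fiber. For $g\geq7$ every larger integer occurs except $10g+11$.
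\end{abstract}
\maketitle

\section{Introduction}

The deformation problem for a pseudoholomorphic curve in a nearly K\"ahler $6$-manifold has expected dimension zero, so one would not expect to be able to prescribe its conformal type. Bryant \cite{Br2} found that in $S^6$ this can be done if branch points are allowed. In $\mathbf{CP}^3$, Xu \cite{Xu} matched the null-torsion curves with the holomorphic contact curves of the K\"ahler $\mathbb{CP}^3$, and proved that a rational curve is vertical, horizontal or null-torsion. From Theorem G of \cite{Br1} he concluded that every compact Riemann surface has a null-torsion embedding. This existence theorem leaves open how many such curves there are and what their areas can be. We take up both questions. Curves with nonzero torsion, for which see \cite{As}, are not considered.

The closest earlier work concerns contact curves of degree $d$ on a fixed surface $M$ of genus $g$, or equivalently superminimal surfaces in $S^4$. For $g=0$ they form a space of dimension $2d+4$ \cite{Lo}. Chi and Mo \cite{CM} found birational contact curves of every degree above $5g+4$. They showed that for large $d$ each component has dimension between $2d-4g+4$ and $2d-g+4$, and conjectured that the nonlinear components have the smaller dimension. Chi \cite{Ch} found one such component for $d=8g+1+3k$. Caniato \cite{Ca} recently did the same in all even spheres along a sequence of degrees. He lists the conjecture, for every $M$ and all large $d$, as open.

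We prove this conjecture for $d\geq49g$ and show that there is just one nonlinear component (Theorem \ref{irr}). We then turn to area, measured in units of a twistor fiber. Every $M$ of positive genus has null-torsion embeddings of each integer area from $22g+31$ on (Theorem \ref{every}). For a general $M$ of genus $g\geq3$ the results are sharp. A contact embedding of degree $d$ exists exactly when $d\geq2g+3$ (Theorem \ref{BN}). The least area of a null-torsion embedding is $10g+10$, the value $10g+11$ is omitted, and for $g\geq7$ no larger integer is (Theorem \ref{spectrum}). The constants $49$ and $22$ are not claimed to be optimal.

Several tools are borrowed. Writing contact curves as pairs of pencils with equal Wronskians is the method of \cite{Lo,CM}; we phrase it through the Gaussian map \cite{Wa}. Lemma \ref{finite} is modeled on the finiteness of the Wronski map \cite{EH}, and is used in the spirit of Mori's bend and break. Deformations of a contact curve are described by their Hamiltonians, as in \cite{Me}. Reaching general moduli by attaching rational curves is Sernesi's method \cite{Se}, and the vector bundle in Lemma \ref{smoothing} appears in genus zero in \cite{Mu}.

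\section{Structure Equations, Contact Curves and the Flag Manifold}

We keep the conventions of \cite{Xu}. On $V=\mathbf H^2=\mathbf C^4$ the quaternion inner product is $(\,,)+j\Omega$, with $(\,,)$ Hermitian and $\Omega$ complex symplectic. Take coordinates with $\Omega(v,w)=v_0w_3-v_3w_0+v_1w_2-v_2w_1$. The group $G=Sp(V,\Omega)$ has complex dimension $10$. It acts on the $4$-dimensional manifold $\mathbf{Fl}$ of flags $\ell\subset\Lambda\subset V$, where $\ell$ is a line and $\Lambda$ a Lagrangian plane. Quaternion unitary frames satisfy
\begin{equation}\label{str}
\begin{aligned}
de_1&=e_1(i\rho_1+j\overline{\omega_3})+e_2(\omega_1+j\omega_2)/\sqrt2,\\
de_2&=e_1(-\overline{\omega_1}+j\omega_2)/\sqrt2+e_2(i\rho_2+j\kappa_{2\bar1}).
\end{aligned}
\end{equation}
The nearly K\"ahler $\mathbf{CP}^3$ is the space of lines $[e_1]$, with $(1,0)$ forms $\omega_i$ and metric $\sum|\omega_i|^2$. A twistor fiber has area $\pi$, so we set $\A(X)=\operatorname{Area}(X)/\pi$.

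Let $M$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$ and tangent bundle $T$. A \emph{contact curve} is a nonconstant holomorphic map $Y=[s]:M\to\mathbb{CP}^3$ with $\Omega(s,ds)=0$. Its tangent line at $p$ is a Lagrangian plane $\Lambda_p$, and $(Y(p),\Lambda_p)$ is its \emph{flag} at $p$. A null-torsion curve $X=[e_1]$ has frames with $\omega_1=\kappa_{2\bar1}=0$. By \cite[Theorem 3.6]{Xu}, $X\mapsto Y=[e_2]$ is a bijection from null-torsion curves to contact curves. By (\ref{str}), $\Lambda$ is spanned by $e_2$ and $e_1j$, so the inverse is
\begin{equation}\label{inverse}
X=(\Lambda\cap Y^\perp)j,
\end{equation}
where $\perp$ is Hermitian. The \emph{degree} of $X$ will mean the degree $d$ of $Y$. We write $R$ for the ramification divisor of $Y$.

Call $X$ \emph{simple} if it does not factor through a branched covering of degree greater than one. This is the case exactly when $Y$ is birational onto its image. The curve $X$ is horizontal exactly when $Y$ lies in a line. Otherwise $Y$ is \emph{nondegenerate}, that is, it lies in no plane \cite[Proposition 1]{Br3}.

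We will need to allow base points. A \emph{contact series} of degree $d$ is a line bundle $L$ of degree $d$ with a section $s\in H^0(L)\otimes V$ that has linearly independent components and satisfies $\Omega(s,ds)=0$. Let $u$ be a coordinate centered at $p$. After applying an element of $G$ and choosing a frame of $L$,
\begin{equation}\label{normal}
s=u^k(1,x,y,2z-xy),\qquad dz=y\,dx,
\end{equation}
where $x,y,z$ vanish to orders $m$, $m+n$, $2m+n$ with $m,n\geq1$; see the proof of the proposition just cited. We call $(m,n)$ the \emph{type} of $p$. The maps $Y$ and $\Lambda$ ramify at $p$ to orders $m-1$ and $n-1$. With $k=0$, the first formula also defines coordinates on $\{s_0\neq0\}$, in which $\Omega(s,ds)=2(dz-y\,dx)$.

Since $\Omega(s,s')=\Omega(s,s'')=0$, the expression $\Omega(s',s'')du^3$ is a section of $K^3L^2$. In (\ref{normal}) it is $u^{2k}(x'y''-y'x'')du^3$. Its divisor $\Phi$ therefore has degree and multiplicities
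\begin{equation}\label{weight}
N=2d+6g-6,\qquad w(p)=2k+2(m-1)+(n-1).
\end{equation}
We call $w(p)$ the \emph{weight} of $p$.

\begin{lemma}\label{area}
If $Y$ is nondegenerate, then $\A(X)=4d+2g-2-\deg R$.
\end{lemma}
\begin{proof}
By (\ref{str}), the unit vectors $e_2$ and $e_2\wedge e_1j$ have differentials $e_1j\,\omega_2/\sqrt2$ and $-(e_2\wedge e_1)\omega_3$ modulo themselves. So $|\omega_2|^2/2$ and $|\omega_3|^2$ are the Fubini--Study metrics induced by $Y$ and $\Lambda$. Their areas are $\pi d$ and $\pi\deg\Lambda$. Finally $\deg\Lambda=2d+2g-2-\deg R$, since $s\wedge ds$ vanishes exactly on $R$.
\end{proof}

Formula (\ref{inverse}) is not $G$-equivariant. We use this freedom to make $X$ injective.

\begin{lemma}\label{embed}
Let $Y$ be nondegenerate and injective, with $\min(m,n)=1$ at every point. For almost every $A\in G$, the null-torsion curve corresponding to $AY$ is an embedding.
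\end{lemma}
\begin{proof}
It is an immersion because $\omega_2$ and $\omega_3$ have no common zero. Suppose it identifies $p\neq q$. Then some line $\ell\subset\Lambda_p\cap\Lambda_q$ satisfies
\begin{equation}\label{double}
A\ell\perp AY(p),\qquad A\ell\perp AY(q).
\end{equation}
Thus $\ell$ differs from $Y(p)$ and $Y(q)$. Also $\Lambda_p\neq\Lambda_q$, since otherwise $Y(p)=Y(q)$. Two general tangent lines of a nondegenerate space curve are disjoint, so such triples $(p,q,\ell)$ form a variety of real dimension at most $2$.

Fix a triple, with generators $l,v_p,v_q$ of $\ell,Y(p),Y(q)$. These are independent and cannot span an isotropic space, so $\Omega(v_p,v_q)\neq0$. For $e\in Y(p)+Y(q)$, the element $v\mapsto\Omega(e,v)l+\Omega(l,v)e$ of the Lie algebra of $G$ kills $l$. As $e$ varies, it sends $v_p,v_q$ to arbitrary multiples of $l$. So (\ref{double}) is four independent real conditions on $A$. The solutions $(p,q,\ell,A)$ thus have real dimension at most $18$, and their image in $G$ has measure zero.
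\end{proof}

\section{Null-Torsion Curves on an Arbitrary Riemann Surface}

Fix $M$ with $g\geq1$, and let $d\geq2g-1$. Up to $G$ and scale, a contact series is determined by $L$ and the class of the rank $4$ tensor
\[\tau=s_0\wedge s_3+s_1\wedge s_2\in\wedge^2H^0(L).\]
The contact condition says that $\tau$ is killed by the Gaussian map
\[\mu:\wedge^2H^0(L)\to H^0(KL^2),\qquad \mu(a\wedge b)=a\,db-b\,da.\]
Let $Z_d$ be the scheme of such pairs $(L,[\tau])$. No tensor of rank $2$ is killed by $\mu$. Hence $Z_d$ is closed in a projective bundle over $\operatorname{Pic}^dM$, and so is projective. The pairs of rank $4$ form a manifold of dimension $4d-3g-7$, in which $Z_d$ is locally given by $2d+g-1$ equations. So each component has dimension at least
\[2d-4g-6=N-10g.\]
We call a point of $Z_d$ \emph{regular} if these equations have independent differentials there.

\begin{lemma}\label{finite}
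The map $\Phi:Z_d\to\operatorname{Sym}^NM$ is finite. If $W\subset Z_d$ is closed and $\dim W\geq d-2$, then each $p\in M$ is a base point of some member of $W$.
\end{lemma}
\begin{proof}
The divisor $\Phi$ determines $L$ up to finitely many choices. For fixed $L$, the section $\Omega(s',s'')du^3$ is linear in $\tau$ and is never identically zero. A fiber of $\Phi$ is therefore a complete subvariety of a finite union of affine spaces, and so is finite.

Suppose no member of $W$ has a base point at $p$. The section $\Omega(s(p),s)$ of $L$ is then nonzero. It is linear in $\tau$ and vanishes to order at least $3$ at $p$. Its divisor gives a morphism $W\to\operatorname{Sym}^{d-3}M$, which is finite for the same reason. Hence $\dim W\leq d-3$.
\end{proof}

Call $p$ a \emph{critical point} of a series if $s\wedge s'$ vanishes at $p$, that is, if $k\geq1$ or $m\geq2$. A critical point is \emph{tame} if $k=0$ or $k=m=1$, and \emph{wild} otherwise. By (\ref{weight}), critical points have weight at least $2$, and wild ones have weight at least $4$. We show that every large family contains a series with many tame critical points, and then that such points remove the obstructions nearby.

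\begin{lemma}\label{break}
Let $c\geq0$ be an integer with $d\geq4c+9g-6$. Let $W\subset Z_d$ be closed and irreducible, with $\dim W\geq N-c$. Then some member of $W$ has at least $4g-3$ tame critical points, and its critical points have total weight at most $d-g$.
\end{lemma}
\begin{proof}
Let $\Sigma_p\subset Z_d$ be the closed set where $p$ is critical. It is the locus where the $2\times4$ matrix $(s(p),s'(p))$ has rank at most $1$, so intersecting with it lowers dimension by at most $3$. Near a point where one row is nonzero, $\Sigma_p$ is given by two equations, because the rows are $\Omega$-orthogonal. So a component of the intersection has codimension at most $2$, unless all its members have $k\geq2$ at $p$.

Fix distinct points $p_1,\dots,p_J$ with $J=c+4g-3$. Put $W_0=W$, and let $W_i$ be a component of $W_{i-1}\cap\Sigma_{p_i}$ as long as this set is nonempty. Consider a general member of $W_i$. Let $b$ be the number of its wild points among $p_1,\dots,p_i$, and put
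\[E=\sum_{l\leq i}(w(p_l)-2)\geq2b,\qquad E'=\sum_q(w(q)-1),\]
where $q$ runs over the other points of $\Phi$. There are $N-2i-E-E'$ such points $q$. Since $\Phi$ is finite,
\[N-c-2i-b\leq\dim W_i\leq N-2i-E-E'.\]
Thus $E+E'\leq c+E/2$, which gives $E+2E'\leq2c$ and $b\leq c$.

For $i<J$ we get $\dim W_i\geq N-2c-2(J-1)\geq d-2$. By Lemma \ref{finite} the construction continues up to $W_J$. A general member of $W_J$ has at least $J-c=4g-3$ tame critical points. Its critical points have total weight at most $2J+E+2E'\leq4c+8g-6\leq d-g$.
\end{proof}

\begin{lemma}\label{regular}
Suppose $\tau^0\in Z_d$ has at least $4g-3$ tame critical points, and its critical points have total weight at most $d-g$. Then every point of $Z_d$ near $\tau^0$ that has no wild critical point is regular.
\end{lemma}
\begin{proof}
We use the analytic topology. The linearized contact condition at $(L,s)$ is
\[D_s:L\otimes V\to KL^2,\qquad D_s\xi=\Omega(s,d\xi)+\Omega(\xi,ds)=dh+2\Omega(\xi,ds),\]
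where $h=\Omega(s,\xi)$ is the \emph{Hamiltonian} of $\xi$. The kernel sheaf $\mathcal K$ contains the sheaf $\mathcal D$ of sections $vs'+fs$ with $v,f$ holomorphic, and $\mathcal D/\mathcal Os\cong T$. At a noncritical point $s$ and $s'$ span a Lagrangian plane, so a section of $\mathcal K$ lies in $\mathcal D$ exactly when $h=0$.

The sheaf map $D_s$ is onto at every point that is not wild. To see this, use (\ref{normal}) and take $\xi=(0,0,\xi_2,\xi_3)$. If $k=0$ and $\xi_2=0$, then $D_s\xi=\xi_3'\,du$. If $k=m=1$ and $\xi_2$ is constant, then
\[D_s\xi=\bigl(u\xi_3'-\xi_3-\xi_2(ux)'\bigr)du.\]
Here $\xi_2$ supplies the coefficient of $u$, and $\xi_3$ supplies all the others. On a small closed disc the same formulas make $D_s$ a surjection of Banach spaces, from holomorphic sections that are $C^1$ up to the boundary to those that are continuous up to the boundary.

The tangent space to the manifold of all pairs $(L,[s])$ is $H^0((L\otimes V)/\mathcal Os)$. So a series without wild points is regular if $H^1(\mathcal K/\mathcal Os)=0$. In view of the exact sequence
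\[H^0(\mathcal K/\mathcal D)\xrightarrow{\ \delta\ }H^1(T)\to H^1(\mathcal K/\mathcal Os)\to H^1(\mathcal K/\mathcal D),\]
it is enough to show that near $\tau^0$ the last group vanishes and $\delta$ is onto.

Let $(L^i,s^i)$ be a sequence converging to a representative $(L^0,s^0)$ of $\tau^0$. Cover $M$ by finitely many small discs $\Delta_a$, so that each critical point of $s^0$ is the center of one disc and lies in the closure of no other. On each disc use the symplectic coordinates that put $s^0$ in the form (\ref{normal}) at the center. For any $s$, the section $\xi=(0,0,\xi_2,\xi_3)$ solves $D_s\xi=0$ with Hamiltonian $h$ if and only if
\[s_0\xi_3+s_1\xi_2=h,\qquad s_0'\xi_3+s_1'\xi_2=h'/2.\]
The determinant of this system is $\varpi_a=s_0s_1'-s_1s_0'$. Its solution $S_a(h)$ is holomorphic when $\varpi_a^2$ divides $h$. For $s^0$, the function $\varpi_a$ has order $2k+m-1\leq w$ at the center, and we may assume it has no other zero on the closed disc.

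For $s^i$, let $F^i$ be the sum of the zero divisors of the $\varpi_a^2$. For large $i$ it misses the overlaps and has degree at most $2(d-g)$. Hence
\begin{equation}\label{vanish}
H^1\bigl((L^i)^2(-F^i)\bigr)=0,
\end{equation}
and the same holds for $i=0$. The $S_a$ patch to an injection $(L^i)^2(-F^i)\to\mathcal K/\mathcal D$ whose cokernel has finite support. So $H^1(\mathcal K/\mathcal D)=0$.

Now let $p$ be a tame critical point of $s^0$, the center of $\Delta_0$. Put $\xi^0=(s^0)'/u$ if $k=0$, and $\xi^0=(s^0/u)'$ if $k=1$. This is a holomorphic solution with Hamiltonian zero. Away from $p$ it is a section of $\mathcal D$ with image $u^{-1}\partial_u$ in $T$. Since $D_{s^0}$ is a surjection of Banach spaces, there are solutions $\xi^i$ of $D_{s^i}\xi^i=0$ on $\Delta_0$ with $\xi^i\to\xi^0$. Their Hamiltonians $h^i_0$ tend to zero.

By (\ref{vanish}) there are sections $h^i\in H^0((L^i)^2)$ that are congruent modulo $F^i$ to $h_0^i$ on $\Delta_0$ and to $0$ on the other discs. We can take $h^i\to0$, because the restriction maps to $F^i$, computed by Weierstrass division, converge to a surjective map. The local solutions
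\[\xi^i+S_0(h^i-h^i_0)\ \text{ on }\Delta_0,\qquad S_a(h^i)\ \text{ on }\Delta_a\quad(a\neq0)\]
all have Hamiltonian $h^i$, so they define a global section of $\mathcal K/\mathcal D$. By the maximum principle the terms involving $S_0$ and $S_a$ tend to zero.

The images of these sections under $\delta$ therefore converge to the Schiffer class of $p$, represented by $u^{-1}\partial_u$. Under Serre duality this class is evaluation at $p$ on $H^0(K^2)$, up to a nonzero factor. Since $\deg K^2=4g-4$, the classes of $4g-3$ distinct points span $H^1(T)$. So $\delta$ is onto for large $i$.
\end{proof}

\begin{theorem}\label{irr}
Let $M$ be any compact Riemann surface of genus $g\geq1$, and let $d\geq49g$. Then $Z_d$ is a normal irreducible projective variety of dimension $2d-4g-6$. The nondegenerate contact curves of degree $d$ on $M$, and hence the nonhorizontal null-torsion curves of degree $d$, form an irreducible variety of dimension $2d-4g+4$.
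\end{theorem}
\begin{proof}
Put $c=10g+1$, so that $d\geq4c+9g-6$. We claim that every closed irreducible $W\subset Z_d$ with $\dim W\geq N-c=2d-4g-7$ contains a regular point. By Lemmas \ref{break} and \ref{regular}, it is enough that a general member of $W$ have no wild point. Let $l$ be the degree of its base divisor. If $l=0$ we are done.

Suppose $l\geq1$. Then $\Phi$ has at most $N-l$ distinct points, so $l\leq c$. Removing base points and taking the closure gives an irreducible $W'\subset Z_{d-l}$ with
\[\dim W'\geq\dim W-l\geq(N-2l)-(c-l).\]
The two lemmas apply to $W'$ with $d-l$ and $c-l$, so $W'$ contains a regular point. Hence $\dim W'\leq2(d-l)-4g-6$, and
\begin{equation}\label{basepoints}
\dim W\leq\dim W'+l\leq2d-4g-6-l.
\end{equation}
So $l=1$ and equality holds. The base point then moves freely over a general member of $W'$, and is in general unramified. This proves the claim.

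It follows that $Z_d$ is a local complete intersection of pure dimension $2d-4g-6$ that is smooth in codimension one. By Serre's criterion it is normal.

For fixed $L$, the tensors of rank at most $4$ form an irreducible projective variety of dimension $4d-4g-7$. The fiber of $Z_d$ over $L$ is its intersection with $2d+g-1$ hyperplanes. A linear section of an irreducible projective variety is nonempty and connected when the number of hyperplanes is less than the dimension \cite[Theorem 3.3.3]{La}. So $Z_d\to\operatorname{Pic}^dM$ is proper and surjective with connected fibers. Hence $Z_d$ is connected, and being normal it is irreducible.

By (\ref{basepoints}) its general member has no base point. The nondegenerate contact curves form a principal $G/\{\pm1\}$-bundle over the open set of such members.
\end{proof}

To find embeddings we apply Bryant's Weierstrass formula \cite{Br1} to a complete linear system. For $r=0$ the construction below is close to the existence theorem of \cite{CM}. The ramified curves are what fill in all the areas.

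\begin{theorem}\label{every}
Every compact Riemann surface of genus $g\geq1$ has a contact embedding of each degree $d\geq5g+3$, and a null-torsion embedding with $\A(X)$ equal to any given integer $\geq22g+31$.
\end{theorem}
\begin{proof}
For $e\geq g+1$ there is a map $x:M\to\mathbb{CP}^1$ of degree $e$ whose ramification points are simple and have distinct images \cite[Proposition 8.1]{Fu}. Let $B$ be the set of these $2e+2g-2$ points. We may assume it misses the polar divisor $P$ of $x$. Choose a reduced divisor $D$ of degree $l$ that misses $P$, has exactly $r$ points in $B$, and is such that $x$ is injective on $B\cup D$.

The divisor $2P+D$ is very ample. Let $z$ be a general function with poles bounded by it, and put
\[y=dz/dx,\qquad Y=[1,x,y,2z-xy].\]
Near $P$, replacing $(x,z)$ by $(1/x,z/x^2)$ only permutes the homogeneous coordinates. So $Y$ is an immersion off $B\cup D$, and the displayed vector has simple poles on $P$. At a point of $B\cup D$ we translate $x$ and find the following orders.
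\[
\begin{array}{c|cccc}
&\ord x&\ord z&\ord y&\text{behavior of }Y\\ \hline
B\setminus D&2&\geq0&-1&\text{immersed}\\
D\setminus B&1&-1&-2&\text{type }(1,1)\\
B\cap D&2&-1&-3&\text{type }(2,1)
\end{array}
\]
Counting poles gives $d=3e+2g-2+2l$, and $\deg R=r$.

A point $p\in B\cup D$ goes to $[0,0,1,-x(p)]$, and no other point goes to the line $s_0=s_1=0$. Off $B\cup D$, a double point of $Y$ is a multiple zero of $z(p)-z(q)$, viewed as a section of $x^*\mathcal O(2)$ on the smooth curve $\{p\neq q,\ x(p)=x(q)\}$. As $z$ varies these sections have no common zero. By Bertini's theorem $Y$ is injective.

Take $e=g+1$ or $g+2$. With $r=0$ we get every $d\geq5g+3$. By Lemmas \ref{area} and \ref{embed} we get embeddings of areas $22g+2+8l-r$ and $22g+14+8l-r$. For $l\geq3$ and $0\leq r\leq3$ these include all integers $\geq22g+31$.
\end{proof}

\section{Null-Torsion Curves on a General Riemann Surface}

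We now let $M$ vary. A property holds for \emph{general} $M$ if it holds outside a proper closed algebraic subset of the moduli space. For a nondegenerate birational contact curve $Y$, put $L=Y^*\mathcal O(1)$ and
\[H(Y)=\{h\in H^0(L^2): d(h/s_i^2)\text{ vanishes on }R\text{ wherever }s_i\neq0\}.\]
The condition does not depend on $i$, and $H(Y)$ contains all quadratic forms in $s$. A subdivisor of $R$ of degree $c$ imposes $c$ conditions on jets along a divisor of degree at most $2c$. These are independent when $c\leq d-g$. Thus for $d\geq g$,
\begin{equation}\label{H}
\dim H(Y)\leq2d-g+1-\min(\deg R,\,d-g).
\end{equation}

\begin{lemma}\label{ham}
Suppose the images of an irreducible family of nondegenerate birational contact curves depend on $\nu$ parameters. At a general member $Y$, the Hamiltonians $\Omega(s,\dot s)$ of the family form a subspace of $H(Y)$ of dimension at least $\nu$.
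\end{lemma}
\begin{proof}
The Hamiltonian does not depend on the coordinates or frames used to differentiate. Locally $h=2(\dot z-y\dot x)$, so $dh=2(\dot y\,dx-\dot x\,dy)$, which vanishes on $R$. Restrict to an open set of parameters where the map from tangent vectors to Hamiltonians has constant rank. Along a path tangent to its kernel, the curves sweep out an integral variety of the contact form. There are no integral surfaces, so the image curve is constant along the path.
\end{proof}

\begin{lemma}\label{lower}
Let $g\geq2$. Suppose a general $M$ has a birational contact curve of degree $d$ with $\deg R=r$. Then $d\geq2g+3$. If $r\leq d-g$, then $2d-r\geq4g+6$. The corresponding null-torsion curve has $\A\geq10g+12$, unless $(d,r)=(2g+3,0)$ and $\A=10g+10$.
\end{lemma}
\begin{proof}
The stabilizer in $G$ of such a curve is finite. So the images depend on at least $3g-3+10$ parameters, and some $Y$ has $\dim H(Y)\geq3g+7$. Then $L^2$ is nonspecial, and Riemann--Roch gives $d\geq2g+3$.

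If $r\leq d-g$, then (\ref{H}) gives $\iota:=2d-r-4g-6\geq0$. By Lemma \ref{area},
\begin{equation}\label{iota}
\A=10g+10+2\iota+r,\qquad \iota\equiv r\pmod 2,
\end{equation}
which settles this case.

If $r>d-g$, then (\ref{H}) gives $d\geq3g+6$. Suppose $\A\leq10g+11$. By (\ref{weight}), $r\leq d+3g-3$, so $3d\leq11g+10$. The system $H(Y)$ maps $M$ birationally onto a nondegenerate curve of degree $2d$ in $\mathbb{CP}^e$ with $e\geq3g+6$. This map ramifies along $R$, so the image has arithmetic genus at least $g+r$. Castelnuovo's bound for the arithmetic genus \cite[Chapter 3]{Ha} gives
\[g+r\leq\sum_{i\geq1}\max\bigl(0,\,2d-1-i(3g+5)\bigr)=4d-9g-17,\]
since only $i=1,2$ contribute. Hence $\A\geq12g+15$, a contradiction.
\end{proof}

Let $\mathcal M_{d,r}(M)$ be the space of nondegenerate birational contact curves of degree $d$ on $M$ with $r$ distinct marked ramification points. Maps of degree $d$ depend on at least $4d+3(1-g)$ parameters. The contact condition is $2d+g-1$ equations, and each marked point adds one variable and two equations. So each component has dimension at least
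\[\rho(g,d,r)=2d-4g+4-r.\]
We say $(g,d,r)$ is \emph{realized} if $\mathcal M_{d,r}(M)$ is nonempty for general $M$.

\begin{lemma}\label{generic}
Let $(g,d,r)$ be realized, with $g\geq2$ and $d\geq g+r+2$. For general $M$, the space $\mathcal M_{d,r}(M)$ has pure dimension $\rho(g,d,r)$. A general member is injective, has $\deg R=r$, and has only the types $(1,1)$, $(2,1)$ and $(1,2)$. The last type does occur.
\end{lemma}
\begin{proof}
Let $M$ vary, and take a component that dominates the moduli space. Its images depend on at least $\rho+3g-3=2d-g+1-r$ parameters. By Lemma \ref{ham} and (\ref{H}), equality holds. Moreover a general member has $\deg R=r$, and its Hamiltonians fill $H(Y)$. Since $2d-2r-5>2g-2$, sections of $L^2$ can be prescribed on any divisor of degree at most $2r+5$.

Double points and types of a general member persist in the family. Differentiating $Y(p)=Y(q)$ and applying the contact form gives $h(p)=h(q)$ for all $h\in H(Y)$. This is impossible for $p\neq q$.

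At a point of type $(m,n)$, use $G$ to keep the family in the form (\ref{normal}). The Hamiltonians of $G$ are quadratic forms in $s$. So modulo $u^{2m+n}$, every $h\in H(Y)$ lies in the span of $1,x,x^2,y$. But the image of $H(Y)$ modulo $u^{m+4}$ has dimension $5$. Hence $m+n\leq3$. Type $(1,2)$ occurs by (\ref{weight}), because $N>2r$.
\end{proof}

We will realize triples by smoothing. Let $C$ be a connected nodal curve with smooth components and arithmetic genus $g\geq2$. Call $Y:C\to\mathbb{CP}^3$ \emph{admissible} if it is a contact curve on each component, and the two branches at each node are immersed with the same tangent line.

\begin{lemma}\label{smoothing}
Let $Y$ be admissible of degree $d$, with $r$ distinct marked ramification points. Suppose $Y$ maps some component birationally onto a nondegenerate curve that is not the image of another component. If the space of marked admissible maps on $C$ has dimension at most $\rho(g,d,r)$ at $Y$, then $(g,d,r)$ is realized.
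\end{lemma}
\begin{proof}
Let $\mathcal C\to B$ be a versal deformation of $C$, with $B$ smooth. Let $\mathcal H$ be the reduced space of maps from its fibers to $\mathbb{CP}^3$. At $Y$ it has dimension at least $\dim B+4d+3(1-g)$ \cite[Theorem II.1.7]{Ko}. Write $K$ for the dualizing sheaf. Since $H^1(C,KL^2)=0$, the spaces $H^0(KL^2)$ form a vector bundle of rank $2d+g-1$ near $Y$. It has the section $\sigma=\Omega(s,ds)$.

We may assume that the nodes and marked points map into $\{s_0\neq0\}$. Near a node the family is $uv=t$, with $t$ a function on $B$. Integration over a circle $|u|=\epsilon$, in the frame $s_0^2$, is a linear functional on our bundle. On $C$ these functionals are the residues at the nodes. They are independent, because $H^1(C_i,K_{C_i}L^2)=0$ on each component $C_i$. Complete them to a trivialization of the bundle.

Expand $x=x_0+\sum_{k\geq1}(x_ku^k+\tilde x_kv^k)$, and likewise $y$. The component of $\sigma$ belonging to the node is a constant multiple of
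\[\frac1{2\pi i}\oint y\,dx=\sum_{k\geq1}k\,t^k(x_k\tilde y_k-\tilde x_ky_k).\]
Divide this component by $t$, and do the same at each node. At $t=0$ the new equation is $x_1\tilde y_1=\tilde x_1y_1$, which says that the branches are tangent. Adjoin the marked points, with their equations $dx=dy=0$.

The resulting zero set has dimension at least $\dim B+\rho$ at $Y$, and $\sigma$ vanishes on it. Near $Y$, its fiber over $C$ is the space of marked admissible maps, which has dimension at most $\rho$. Cutting by $\rho$ general hypersurfaces through $Y$ leaves a germ of dimension at least $\dim B$ that is finite over $B$. This germ covers a neighborhood of $C$ in $B$.

The nearby maps are nondegenerate. They are birational, because some point of $Y(C)$ has a single preimage, at which $Y$ is an immersion. So the constructible set of $M$ with $\mathcal M_{d,r}(M)\neq\emptyset$ has an interior point, and therefore contains a nonempty Zariski open set.
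\end{proof}

The rational curves we attach are the monomial curves of \cite{Br3},
\[Y_{m,n}(t)=\Bigl(1,\ t^m,\ t^{m+n},\ -\frac{n}{2m+n}\,t^{2m+n}\Bigr).\]
Put $\alpha_{ij}=\Omega(Y(t_i),Y(t_j))$. For $Y_{1,2}$, $Y_{2,1}$ and $Y_{1,3}$, the quotient $\alpha_{12}/(t_1-t_2)^3$ is a constant multiple of
\begin{equation}\label{alpha}
t_1+t_2,\qquad t_1^2+3t_1t_2+t_2^2,\qquad 3t_1^2+4t_1t_2+3t_2^2,
\end{equation}
respectively. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, set
\[\beta_{ij}=\partial_i\partial_j\log\alpha_{ij},\qquad\gamma_i=\partial_i\log(\alpha_{ij}/\alpha_{ik}),\qquad I_{ij}=\beta_{ij}/(\gamma_i\gamma_j).\]
These are rational expressions in the pairings of $v_i=Y(t_i)$ and $w_i=Y'(t_i)$. Replacing $(v_i,w_i)$ by $(av_i,bw_i+cv_i)$ multiplies $\beta_{ij}$, $\beta_{ki}$ and $\gamma_i$ by $b/a$, and leaves the others unchanged. So the $I_{ij}$ are $G$-invariant rational functions on $\mathbf{Fl}^3$.

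A triple of flags with all $\alpha_{ij}$ nonzero and $\beta_{12}\gamma_1\gamma_2\neq0$ has stabilizer $\{\pm1\}$. Indeed, an element of the stabilizer preserves the $\alpha_{ij}$, so it fixes all the $v_i$ up to a common sign, which we take to be $+$. It then fixes $w_1$ and $w_2$, because $\gamma_1\gamma_2\neq0$. Finally $v_1,w_1,v_2,w_2$ is a basis, because $\beta_{12}\neq0$.

\begin{lemma}\label{three}
Let $Y$ be $Y_{2,1}$, or any contact curve with a point of type $(1,2)$. Then the $G$-translates of triples of flags of $Y$ are Zariski dense in $\mathbf{Fl}^3$.
\end{lemma}
\begin{proof}
First let $Y$ be $Y_{1,2}$ or $Y_{2,1}$. A general triple has a $10$-dimensional orbit, so we need only show that $I_{12}$ and $I_{23}$ are algebraically independent on $Y$. By (\ref{alpha}), $\beta_{12}$ vanishes when $t_1/t_2+t_2/t_1$ equals $-4$ or $-7/4$, respectively, and $\alpha_{12}\neq0$ there. Fix such $t_1,t_2$ and let $t_3$ vary. Then $I_{12}=0$, while $I_{23}=(\partial_3\log\gamma_2)/\gamma_3$.

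As $t_3\to t_2$, $I_{23}$ tends to $1/3$. At $t_3=t_1$, the function $\gamma_2$ vanishes to some order $l\geq2$, and $\gamma_3\sim3/(t_3-t_1)$. So there $I_{23}$ tends to $l/3$, and $I_{23}$ is not constant. The closure of the image of $(I_{12},I_{23})$ is irreducible and contains the line $I_{12}=0$. It is larger than this line, so it is the whole plane.

At a point of type $(1,2)$ we have $x=u$ and $y=cu^3+\cdots$ with $c\neq0$. Put $u=\epsilon t$, and apply the element of $G$ that divides $x,y,z$ by $\epsilon,c\epsilon^3,c\epsilon^4$. As $\epsilon\to0$, the curve and its flags converge to those of $Y_{1,2}$. This gives the general case.
\end{proof}

Our induction raises the genus by two, so it needs two starting points.

\begin{lemma}\label{g3}
The triple $(3,9,0)$ is realized.
\end{lemma}
\begin{proof}
Let $P,Q,U$ be polynomials in $(u,v)$ of degrees at most $2,2,3$, with $U_v=P_vQ_u-P_uQ_v$. For $s=(u,P,Q,U)$ the form $\Omega(s,ds)$ is closed. It thus equals $dF$ with $\deg F\leq4$, and $Y=[s]$ is a contact curve on $\{F=0\}$. The data $(P,Q,U,F)$ form a smooth irreducible variety. One of its points is
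\[P=v^2+1,\quad Q=3uv,\quad U=2v^3+3u^2,\quad F=uv^3+3uv+u^3+1.\]

We first show that the quartics $F$ have general moduli. At this point, varying the constant in $F$ and the terms of $U$ free of $v$ changes $F$ in the directions $1,u,u^3,u^4$. The variations $\dot P=1,v,u^2$ and $\dot Q=1,uv,v,u^2$ give nonzero multiples of
\[uv,\quad uv^2,\quad u^3v,\qquad v^2,\quad uv^3+3uv,\quad v^3-3v,\quad u^2v^2+u^2.\]
Put $\tilde F=4F-uF_u-vF_v=6uv+u^3+4$. Projective transformations give the directions $v\tilde F$, $u\tilde F$, $F_u=v^3+3v+3u^2$ and $vF_u$. These fifteen polynomials span all quartics. So for general data, $F=0$ is a general curve of genus $3$.

Take general data, and let $H$ be the reduced divisor at infinity. By Euler's formula the top homogeneous parts satisfy $2F_4=uU_3$. Let $q$ be the point of $H$ on $u=0$. On the curve, $uU_3$ equals a polynomial of degree at most $3$. So $U$ has at most double poles at the other three points of $H$. The poles of $s$ are thus bounded by $2H+q$, and $d\leq9$. Also $Y(q)=[0,0,0,1]$, and $Y$ is nondegenerate because $u,P,Q,U$ are independent of degree less than $4$.

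A general curve of genus $3$ has no involution. So if $Y$ is not birational, it is a triple cover of a twisted cubic. Projection from $Y(q)$ then gives a conic, so $u^2,uP,uQ,P^2,PQ,Q^2,F$ are linearly dependent. But they are independent at the point displayed above, hence in general. So $Y$ is birational, and $d=9$ by Lemma \ref{lower}.
\end{proof}

\begin{lemma}\label{g4}
The triple $(4,11,0)$ is realized.
\end{lemma}
\begin{proof}
The twisted cubic $(5t^2,\,2+3t^3,\,3+2t^3,\,-3t)$ is a contact curve. It has the same flags as $Y_{1,3}$ at the three roots of $t^3=1$. The scaling $t\mapsto2t$ of $Y_{1,3}$ is induced by $G$, so there is a second such cubic for $t^3=8$. Attach both cubics to $Y_{1,3}$ at these points. This gives an admissible map of genus $4$ and degree $11$. Since $\rho(4,11,0)=10$, it is enough by Lemma \ref{smoothing} to show that nearby admissible maps lie in its $G$-orbit.

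A nondegenerate polynomial curve in $V$ is determined up to $G$ by $\alpha_{12}$, which is the Gram matrix of its coefficients. For a contact curve $\alpha_{12}$ is divisible by $(t_1-t_2)^3$. So parametrized contact twisted cubics form one $G$-orbit, and all $I_{ij}$ equal $1/3$ on them. Each is determined by its flags at three given parameters. It remains to show that the quintic is rigid modulo $G$.

For a nearby contact quintic, suitably scaled, $\alpha_{12}/(t_1-t_2)^3$ is
\[3t_1^2+(4+c_0)t_1t_2+3t_2^2+c_{-2}+c_{-1}(t_1+t_2)+c_1t_1t_2(t_1+t_2)+c_2t_1^2t_2^2.\]
The $6\times6$ Gram matrix has rank $4$, so its Pfaffian vanishes. At $c=0$ the matrix is antidiagonal with entries $\pm3,\pm5,0$, so the linearization of this equation is $c_0=0$.

Let $\zeta=e^{2\pi i/3}$ and $\eta=\zeta-\zeta^2$. We compute at $(t_1,t_2,t_3)=(1,\zeta,\zeta^2)$ and $c=0$, using $t_i\partial_i$ in place of $\partial_i$. There $\gamma_2=\gamma_3$, and
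\[
\begin{array}{c|ccc}
&\text{value}&\partial/\partial c_{-2}&\partial/\partial c_{-1}\\ \hline
\beta_{23}&-25&52&-42\\
\gamma_2+\gamma_3&-10\eta&2\eta&-3\eta
\end{array}
\]
So the corresponding derivatives of $\log I_{23}$ are $-42/25$ and $27/25$. Now use the symmetries $t\mapsto1/t$ and $t\mapsto\lambda t$. When $c_0=0$, the linearization of $I_{23}=1/3$ at $\lambda(1,\zeta,\zeta^2)$ is
\[-42c_{-2}\lambda^{-2}+27c_{-1}\lambda^{-1}+27c_1\lambda-42c_2\lambda^2=0.\]
Admissibility imposes this for the six values with $\lambda^3\in\{1,8\}$, which forces $c=0$. So $c=0$ is an isolated solution of the nonlinear equations.
\end{proof}

\begin{theorem}\label{BN}
Let $g\geq3$ and $0\leq r\leq2\lfloor(g-3)/2\rfloor$. A general Riemann surface of genus $g$ has a birational contact curve of degree $d$ with $\deg R=r$ if and only if
\[2d-r\geq4g+6.\]
The curve can be taken as in Lemma \ref{generic}. In particular, a contact embedding of degree $d$ exists if and only if $d\geq2g+3$.
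\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lower}, since $d\geq2g+3$ implies $r\leq d-g$. For sufficiency, suppose $(g,d,r)$ is realized with $d\geq g+r+2$. We claim that
\[(g,d+1,r),\qquad(g+2,d+4,r),\qquad(g+2,d+5,r+2)\]
are realized too. Take $M$ general and $Y\in\mathcal M_{d,r}(M)$ as in Lemma \ref{generic}.

For the first triple, attach the tangent line at an unramified point. Its parametrization adds two parameters, and $\rho$ also increases by two. So Lemma \ref{smoothing} applies.

For the other two, let $\mathcal N$ be the open subset of $\mathcal M_{4,0}(\mathbb{CP}^1)$, respectively $\mathcal M_{5,2}(\mathbb{CP}^1)$, of curves unramified at $0,1,\infty$. By Lemma \ref{ham} and (\ref{H}), $\dim\mathcal N\leq9+3=12$. Taking the flags at $0,1,\infty$ gives an equivariant map $\mathcal N\to\mathbf{Fl}^3$. It is dominant by Lemma \ref{three}, applied to $Y_{1,2}$ or $Y_{2,1}$. So its fibers are finite and nonempty over a dense $G$-invariant Zariski open set.

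By Lemma \ref{three} again, the flags of $Y$ at three general points lie in this set. Attach a member of $\mathcal N$ at these points. Near the resulting map, the space of marked admissible maps has finite fibers over $\mathcal M_{d,r}(M)$. Since $\rho$ is unchanged, Lemma \ref{smoothing} applies. This proves the claim.

Start from Lemma \ref{g3} or Lemma \ref{g4}, and raise the genus $\lfloor(g-3)/2\rfloor$ times. Use the quintic $l$ times and the quartic otherwise. This realizes $(g,2g+3+l,2l)$, and tangent lines give all larger degrees. If $r$ is odd, then $(d,r+1)$ also satisfies the hypotheses, and we forget a marked point. In each case Lemma \ref{generic} gives a curve with $\deg R=r$.
\end{proof}

\begin{theorem}\label{spectrum}
Let $M$ be a general Riemann surface of genus $g\geq3$. Every simple null-torsion curve $X:M\to\mathbf{CP}^3$ satisfies
\[\A(X)\geq10g+10,\qquad\A(X)\neq10g+11.\]
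The value $10g+10$ is attained by an embedding, and the simple curves attaining it correspond to finitely many $G$-orbits of contact curves. If $g\geq7$, every integer $\geq10g+12$ is also attained by an embedding.
\end{theorem}
\begin{proof}
Only finitely many pairs $(d,r)$ give $\A\leq10g+11$, so Lemma \ref{lower} yields the restrictions. The simple curves of area $10g+10$ correspond to $\mathcal M_{2g+3,0}(M)$. This space is nonempty by Theorem \ref{BN}, and has pure dimension $10$ by Lemma \ref{generic}. So it is a finite union of orbits.

Lemma \ref{embed} turns each curve of Theorem \ref{BN} into a null-torsion embedding. For $g\geq7$ we may take $r=0,1,2,3$. By (\ref{iota}), $\A-10g-10$ then runs through the progressions of step $4$ starting at $0,3,2,5$, respectively. Together these contain every nonnegative integer except $1$. By Theorem \ref{every} only finitely many of these values place a condition on $M$, so one Zariski open set serves for all.
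\end{proof}

\begin{corollary}
On a general Riemann surface of genus $g\geq3$, every null-torsion curve with $\A<10g+10$ is a branched cover of a rational one.
\end{corollary}
\begin{proof}
Such a curve is not simple, so it factors through a covering whose degree is at least $2$ and is bounded in terms of $g$. By Riemann--Hurwitz, such covers of surfaces of positive genus depend on at most $2g-2<3g-3$ parameters.
\end{proof}

Finally, the linearly full branched superminimal maps $M\to S^4$ of area $4\pi d$ form two copies of the space of nondegenerate contact curves of degree $d$, exchanged by the antipodal map \cite{Br1,Ca}. By Theorem \ref{irr}, for $g\geq1$ and $d\geq49g$ this space of maps has exactly two irreducible components, each of dimension $2d-4g+4$. This contains the conjecture of Chi and Mo, in the form of the case $S^4$ of \cite[Conjecture 1.2]{Ca}.

\end{document}
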